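# Sharp second order Caffarelli–Kohn–Nirenberg inequalities off the Heisenberg line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong and Nguyen proved a one-parameter family of sharp inequalities bounding the Dirichlet integral by weighted norms of the Laplacian and the radial derivative. We extend it to two independent weights and show that their family lies exactly on a phase boundary. On one side the extremals are radial. On the other side the radial constant fails, and we determine exactly when it is replaced by a second explicit constant, which comes from spherical harmonics of large degree. We also enlarge the known symmetry region for the inequality with the full gradient, and we remove the radial symmetry assumption from the nonlinear inequality of Duong and Nguyen for an optimal range of weights on the Laplacian.

## 1. Introduction

Throughout, $n\ge2$, functions are real-valued, and $\partial_r=\frac{x}{|x|}\cdot\nabla$. For $a,b\in\mathbb R$ put
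$$\gamma=a+b+1,\qquad h=1+a-b,$$
and define the following integrals over $\mathbb R^n$:
$$A=\int\frac{|\Delta u|^2}{|x|^{2a}},\qquad B=\int\frac{|\partial_ru|^2}{|x|^{2b}},\qquad B_\nabla=\int\frac{|\nabla u|^2}{|x|^{2b}},\qquad C=\int\frac{|\nabla u|^2}{|x|^{\gamma}}.$$
We study the scale-invariant inequality
$$\sqrt{AB}\ge K\,C\tag{1.1}$$
and its weaker companion
$$\sqrt{AB_\nabla}\ge K\,C.\tag{1.2}$$
Two constants will occur:
$$K_0=\frac{|n+2a|+|h|}2,\qquad K_\infty=\frac{|n-2-2b|+|h|}2 .$$
The first is the best constant for radial functions.

### Previously known results

**The inequality (1.1).** The main theorem of Duong and Nguyen [1, Theorem 1.1] is (1.1) on the "Heisenberg line" $\gamma=0$, with $K=(n+4a+2)/2$. It is sharp for $a>-1$. Cazacu, Flynn and Lam [3] removed the restrictions on $a$ and found non-radial extremals. I know of no sharp result for (1.1) off this line.

**The inequality (1.2).** On the line $\gamma=0$, sharp stability estimates are known [9, 10]. Off the line, the best two-parameter result is [4, Theorem 1.1]. It gives (1.2) with the sharp constant $K_0$ when $h\ne0$, $a\neq(n-4)/2$ and
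$$(n-2a-2)^2\ge 8(1+a)(1+2a).\tag{1.3}$$
This confines $a$ to a bounded interval, the range in which the weighted Hardy–Rellich inequality has its radial constant (see [11, 12]). For $a=0$ it requires $n\ge5$.

In the hydrogen case $a=b=0$, the constant $K_0$ is valid for $n\ge5$ [2] and for $n=4$ [5]. It fails for $n=2,3$ by Chen and Tang [6], who also treat a weighted family of hydrogen type. The constants for $n=2,3$ are characterized spectrally in [7, 8].

**The nonlinear inequality.** The version with $|\nabla u|^t$, $t>2$, is proved in [1, Theorem 1.3] for radial functions only.

### New results

Let $K(a,b)$ be the best constant in (1.1) among all $u\in C_c^\infty(\mathbb R^n)$ for which $A,B,C$ are finite. To discuss extremals we use the larger class
$$X=\Big\{u\in H^2_{\rm loc}(\mathbb R^n\setminus\{0\}):\ A,B,C<\infty,\quad \liminf_{r\to0}\int_{|x|=r}|\nabla u|\,dS=0\Big\}.$$
The last condition excludes point sources such as $|x|^{2-n}$. We write $\bar u$ for the spherical mean of $u$.

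**Theorem 1.** *Let $a>-n/2$ and $b<(n-2)/2$, so that $K_\infty=K_0-\gamma$.*

1. *If $\gamma\le0$, then $K(a,b)=K_0$.*
2. *If $\gamma>0$ and $a\le(n-4)/2$, then $K(a,b)=K_\infty$.*
3. *If $\gamma>0$ and $a>(n-4)/2$, then $K(a,b)<K_\infty$. Moreover, $K(a,b)>0$ if $\gamma<n$.*

*Suppose also that $h>0$. Then the inequalities in cases 1 and 2 hold on all of $X$. In case 2 there is no nonconstant extremal. In case 1,*
$$\sqrt{AB}-K_0C\ \ge\ |\gamma|K_0\int\frac{|u-\bar u|^2}{|x|^{\gamma+2}}\,dx,\tag{1.4}$$
*and the functions*
$$u(x)=c_0+c_1\int_{|x|}^\infty r^{1+2a}e^{-\mu r^h}\,dr,\qquad \mu>0,\tag{1.5}$$
*are extremal. If $\gamma<0$, they are the only extremals.*

The main theorem of [1] is thus the boundary case of a sharp two-parameter inequality, and the radial constant fails as soon as that boundary is crossed. For example, in every dimension $n\ge2$ and for every $\beta\ge0$ we have the sharp inequality
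$$\|\Delta u\|_2\,\big\||x|^\beta\,x\cdot\nabla u\big\|_2\ge\frac{n+2+\beta}2\int|x|^\beta|\nabla u|^2dx .$$
On the other side of the boundary,
$$\|\Delta u\|_2\,\|\partial_ru\|_2\ge\frac{n-1}2\int\frac{|\nabla u|^2}{|x|}\,dx$$
is true and sharp for $n\ge4$, and false for $n=3$.

For the full gradient, the radial constant persists beyond the boundary.

**Theorem 2.** *Let $a>-n/2$ and $h>0$. Suppose that either $\gamma\le0$, or $\gamma>0$ and*
$$n^2-4(a+1)^2\ \ge\ 2\gamma\Big(n+a-b-1+\sqrt{\gamma^2+2(n+2a)h}\Big).\tag{1.6}$$
*Then $\sqrt{AB_\nabla}\ge K_0C$ for all $u\in X$ with $B_\nabla<\infty$. Equality holds exactly for the functions (1.5).*

In the range $a>-n/2$, $h>0$, this region strictly contains the region (1.3); see Section 4. It includes arbitrarily large $a$ in every dimension. For $n=4$ and $a=0$ it consists of all $b\le0$, and the endpoint $b=0$ is the theorem of Huang and Ye [5]. At $a=b=0$, condition (1.6) holds exactly when $n\geq4$, which is the true range.

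**Theorem 3.** *Assume (1.3). Let $t>1$, $b\in\mathbb R$, and $\eta=h-\frac12(t-2)(n-2-2a)$. Then*
$$\Big(\int\frac{|\Delta u|^2}{|x|^{2a}}\Big)^{1/2}\Big(\int\frac{|\nabla u|^{2(t-1)}}{|x|^{2b}}\Big)^{1/2}\ge\Big(\frac{|n+2a|}2+\frac{|\eta|}t\Big)\int\frac{|\nabla u|^t}{|x|^{\gamma}}\tag{1.7}$$
*for every $u\in H^2_{\rm loc}(\mathbb R^n\setminus\{0\})$ such that both integrals on the left are finite and $|x|^{-a-1}\nabla u\in L^2$. The last condition is automatic for $u\in C_c^\infty(\mathbb R^n)$.*

*The constant is sharp, every extremal is radial, and nonconstant extremals exist if $(n+2a)\eta\ne0$. Conversely, if (1.7) holds for all $t>1$ and all $b$, then (1.3) holds.*

For $t\ge2$, $n+2a>0$ and $\eta>0$, the constant is that of [1, Theorem 1.3], now without any symmetry assumption. The case $t=2$ recovers the inequality of [4]. Taking $a=0$ and $b=-1$ gives the sharp nonlinear uncertainty principle
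$$\|\Delta u\|_2\,\big\||x|\,|\nabla u|^{t-1}\big\|_2\ge\frac{n+t}{t}\int|\nabla u|^t dx,\qquad n\ge5,\quad 1<t\le\frac{2n}{n-2}.\tag{1.8}$$
We show in Section 5 that (1.8) fails for $n=t=4$.

**Methods.** Spherical harmonics, logarithmic coordinates and expanding a square are standard in this subject [2, 3, 11, 13]. The new step for Theorem 1 is a nonlocal multiplier that depends on the degree of the harmonic (Lemma 6). For Theorem 2, a quotient of Gamma functions moves a Fourier multiplier from one factor of the inequality to the other. This is related to the Hankel transform used in [9] on the line $\gamma=0$. Theorem 3 follows from an energy identity that reduces the problem to individual rays.

## 2. Preliminaries

Set
$$N=\frac{n+2a}2,\qquad p=\frac{n-4-2a}2,\qquad q=\frac{n-2-2b}2,\qquad m=\frac{p+q}2 .$$
Then
$$N+p=n-2,\qquad q-p=h,\qquad N-q=\gamma,\qquad 2m=n-2-\gamma,$$
and $K_0=|N|+|h|/2$, $K_\infty=|q|+|h|/2$.

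### Weighted spaces on the line

Write $x=e^s\omega$ with $\omega\in S^{n-1}$, and let $D=\partial_s$. From now on
$$\langle f,g\rangle_\tau=\int_{\mathbb R}fg\,e^{2\tau s}ds,\qquad \|f\|_\tau^2=\langle f,f\rangle_\tau .$$
Let $L^2_\tau$ and $H^j_\tau$ be the corresponding Lebesgue and Sobolev spaces. By Cauchy–Schwarz, $|\langle f,g\rangle_m|\le\|f\|_p\|g\|_q$.

Let $\hat f_\tau$ be the unitary Fourier transform of $e^{\tau s}f$. Under this transform $D$ becomes multiplication by $i\xi-\tau$. Hence
$$\|(D+\sigma)f\|_\tau^2=\|(D+\tau)f\|_\tau^2+(\sigma-\tau)^2\|f\|_\tau^2,\qquad f\in H^1_\tau.\tag{2.1}$$
We also use
$$\langle Df,g\rangle_\tau=-\langle f,(D+2\tau)g\rangle_\tau,\qquad \langle Df,f\rangle_\tau=-\tau\|f\|_\tau^2.\tag{2.2}$$
These hold whenever the products involved are integrable, because the derivative of a $W^{1,1}(\mathbb R)$ function has integral zero. In our applications with $\tau=m$, each product has one factor in $L^2_p$ and one in $L^2_q$, or both in $L^2_m$.

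For $\sigma>\tau$, Young's inequality shows that
$$R_\sigma F(s)=\int_{-\infty}^se^{-\sigma(s-s')}F(s')\,ds'$$
maps $L^2_\tau$ into $H^1_\tau$, with $(D+\sigma)R_\sigma F=F$. Integrating $D(e^{\sigma s}v)$ from $-\infty$, or symmetrically from $+\infty$, gives the following fact.

**(F)** *Let $v\in H^1_{\rm loc}$ and $(D+\sigma)v\in L^2_\tau$. Then $v\in H^1_\tau$ in each of these two cases:*

- *$\sigma>\tau$ and $\liminf_{s\to-\infty}e^{\sigma s}|v|=0$;*
- *$\sigma<\tau$ and $\liminf_{s\to+\infty}e^{\sigma s}|v|=0$.*

### Spherical harmonics

Expand $u=\sum_jf_j(s)Y_j(\omega)$ in an orthonormal basis of spherical harmonics. For a coefficient $f$ of degree $k$, put
$$\lambda=k(k+n-2),\qquad L_M=D^2+(p+M)D-\lambda\quad(M\in\mathbb R).$$
On this mode $|x|^2\Delta$ acts as $L_N=(D+k+n-2)(D-k)$. By Parseval's identity on spheres, $A,B,B_\nabla,C$ are the sums over all modes of
$$A_f=\|L_Nf\|_p^2,\qquad B_f=\|Df\|_q^2,$$
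$$B_{\nabla,f}=\|Df\|_q^2+\lambda\|f\|_q^2,\qquad C_f=\|Df\|_m^2+\lambda\|f\|_m^2 .$$
The terms containing $\lambda$ are omitted when $k=0$. Since $\sqrt{AB}\ge\sum\sqrt{A_fB_f}$, and likewise for $B_\nabla$, lower bounds can be proved one mode at a time.

The symbol of $L_M$ on $L^2_p$ is $(i\xi+M)(i\xi-p)-\lambda$. Thus for $f\in H^2_p$,
$$\|L_Mf\|_p^2=\int S_M(\xi^2)|\hat f_p|^2d\xi,\qquad S_M(y)=(y+p^2)(y+M^2)+2\lambda(y+Mp)+\lambda^2.\tag{2.3}$$
For $f\in H^2_p\cap H^1_q$, formula (2.2) gives
$$\langle L_Mf,Df\rangle_m=(M-\tfrac h2)\|Df\|_m^2+m\lambda\|f\|_m^2,\qquad \langle L_qf,f\rangle_m=-C_f.\tag{2.4}$$
Since $q-h/2=m$, it follows that
$$-\langle L_qf,(D+q+\sigma)f\rangle_m=(\sigma+\tfrac h2)\,C_f\qquad(\sigma\in\mathbb R).\tag{2.5}$$

### Two lemmas

The first lemma is a one-dimensional first order inequality of a known type; compare [1, 13].

**Lemma 4.** *Let $M\ge0$, $\eta\in\mathbb R$ and $t>1$. If $\rho\in H^1(\mathbb R)$ and $J=|\rho|^{t-2}\rho\,e^{\eta s}\in L^2(\mathbb R)$, then*
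$$\Big(\int(\rho'^2+M^2\rho^2)\Big)^{1/2}\Big(\int J^2\Big)^{1/2}\ge\Big(M+\frac{|\eta|}t\Big)\int|\rho|^te^{\eta s}.$$
*The constant is sharp on $C_c^\infty(\mathbb R)$, and nonzero extremals exist if $M\eta\ne0$. For $t=2$ and $M,\eta>0$, the extremals are $c\,e^{Ms}\exp(-\mu e^{\eta s})$ with $\mu>0$.*

*Proof.* By reflection we may assume $\eta\ge0$. The function $\rho J=|\rho|^te^{\eta s}$ is integrable, and so is its derivative $t\rho'J+\eta\rho J$. Hence
$$\Big(M+\frac\eta t\Big)\int\rho J=\int(M\rho-\rho')J .$$
Since $\int(M\rho-\rho')^2=\int(\rho'^2+M^2\rho^2)$, Cauchy–Schwarz gives the inequality.

Let $M,\eta>0$. For $\rho\neq0$, equality holds exactly when $M\rho-\rho'$ is a positive multiple of $J$. Write $\rho=e^{Ms}w$ and $\kappa=\eta+(t-2)M$. The condition says that $w'$ is a negative multiple of $|w|^{t-2}w\,e^{\kappa s}$. For $t=2$ this gives the stated functions. For $t\neq2$, a solution is
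$$w=(1+e^{\kappa s})^{-1/(t-2)}\quad(t>2),\qquad w=\Big(\int_s^0e^{\kappa s'}ds'\Big)_+^{1/(2-t)}\quad(1<t<2).$$
In each case $\rho$ and $\rho'$ decay at least exponentially at both ends, so $J\in L^2$ by the equation. Truncation and mollification give sharpness on $C_c^\infty$.

Sharpness for $M=0$, $\eta>0$ follows because the left side is increasing in $M$. For $\eta=0$, use functions equal to $1$ on a long interval, with fixed transitions to $0$. ∎

**Lemma 5.** *Let $N>0$, $h>0$ and $u\in X$. Let $f$ be a coefficient of degree $k$, and put $g=(D-k)f$.*

- *(a) $g\in H^1_p$.*
- *(b) If $k\ge1$ and $m\ge0$, then $f\in H^1_q$.*
- *(c) If $k\ge1$ and $p>-1$, then $f\in H^2_p$.*
- *(d) If $k=0$, then $\sqrt{A_fB_f}\ge K_0C_f$, with equality exactly when $\bar u$ has the form (1.5). All functions (1.5) belong to $X$.*

*Proof.* (a) Let $Y$ be the harmonic belonging to $f$. We have $Df=\int Du\,Y\,d\omega$ and $\lambda f=\int\nabla_\omega u\cdot\nabla_\omega Y\,d\omega$. Therefore
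$$e^{(n-2)s}|g(s)|\le c_Y\int_{|x|=e^s}|\nabla u|\,dS .$$
Also $(D+k+n-2)g=L_Nf\in L^2_p$, and $k+n-2>p$ because $N>0$. Apply (F).

(b), (c) For $k\ge1$, finiteness of $C$ gives $f\in L^2_m$. So $\liminf_{s\to+\infty}e^{\sigma s}|f|=0$ for every $\sigma\le m$. For (b), apply (F) with $\sigma=0\le m<q$. For (c), apply it with $\sigma=-k<p<m$ and use (a).

(d) The function $\rho=e^{ps}Df$ lies in $H^1(\mathbb R)$ by (a). By (2.1),
$$A_f=\int(\rho'^2+N^2\rho^2),\qquad B_f=\int\rho^2e^{2hs},\qquad C_f=\int\rho^2e^{hs}.\tag{2.6}$$
Apply Lemma 4 with $t=2$, $M=N$, $\eta=h$. Its extremals correspond to (1.5), since $N-p-1=1+2a$. For these functions $\int_{|x|=r}|\nabla u|\,dS=O(r^{n+2a})$, so they belong to $X$. ∎

## 3. Proof of Theorem 1

In this section $N>0$ and $q>0$. The condition $a\le(n-4)/2$ means $p\ge0$.

### Upper bounds

Let $\rho\in C_c^\infty(\mathbb R)$. The radial function with $Du=e^{-ps}\rho$ that vanishes for large $|x|$ is constant near the origin and belongs to $C_c^\infty(\mathbb R^n)$. By (2.6) and Lemma 4, $K(a,b)\le K_0$.

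Next take $u=fY$ with $f=e^{-qs}\rho$, and let the degree of $Y$ tend to infinity. Then
$$\frac{\sqrt{AB}}{C}\longrightarrow\frac{\|f\|_p\|Df\|_q}{\|f\|_m^2}=\frac{\big(\int\rho^2e^{-2hs}\big)^{1/2}\big(\int(\rho'^2+q^2\rho^2)\big)^{1/2}}{\int\rho^2e^{-hs}}.$$
By Lemma 4, $K(a,b)\le K_\infty$.

### The case $h\le0$

Here $p\ge q>0$, so case 3 does not occur. The coefficients of any $u\in C_c^\infty(\mathbb R^n)$ lie in $H^2_\tau$ for all $\tau>0$. The first identity in (2.4), with $M=N$, is the Rellich–Pohozaev identity
$$\langle L_Nf,Df\rangle_m=K_0\|Df\|_m^2+K_\infty\lambda\|f\|_m^2 .$$
Hence $K(a,b)=\min(K_0,K_\infty)$, as claimed. For the rest of the section, $h>0$.

### The main estimate

**Lemma 6.** *Let $f$ be a coefficient of degree $k\ge1$ of some $u\in X$, and suppose $f\in H^1_q$. Put $g=(D-k)f$ and $v=R_{2q+k}\,g$. Then*
$$\sqrt{A_fB_f}\ge K_0\|g\|_m^2-k\gamma(K_\infty+k)\|v\|_m^2,\tag{3.1}$$
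$$\|g\|_m^2=C_f-k\gamma\|f\|_m^2.\tag{3.2}$$

*Proof.* By Lemma 5(a) and the hypothesis, $g\in H^1_p\cap L^2_q$. Since $2q+k>q>p$, we have $v\in H^1_p\cap H^1_q$ and $(D+2q+k)v=g$. Define
$$P=(D+p-N-k)g,\qquad G=g-kv=(D+2q)v.$$
By (2.1),
$$\|P\|_p^2=\|(D+p+N+k)g\|_p^2=A_f .$$
Moreover,
$$\hat G_q=\frac{(i\xi+q)(i\xi-q-k)}{i\xi+q+k}\,\hat f_q .$$
This multiplier has modulus $|i\xi-q|$, so $\|G\|_q^2=B_f$.

We now compute $\langle P,G\rangle_m$. By (2.2) and $N=q+\gamma$,
$$\begin{aligned}
\langle P,g\rangle_m&=-(m-p+N+k)\|g\|_m^2=-(K_0+k)\|g\|_m^2,\\
\langle P,v\rangle_m&=-\langle g,(D+q+N+k)v\rangle_m=-\|g\|_m^2-\gamma\langle g,v\rangle_m,\\
\langle g,v\rangle_m&=(2q+k-m)\|v\|_m^2=(K_\infty+k)\|v\|_m^2 .
\end{aligned}$$
Consequently
$$-\langle P,G\rangle_m=-\langle P,g\rangle_m+k\langle P,v\rangle_m=K_0\|g\|_m^2-k\gamma(K_\infty+k)\|v\|_m^2 .$$
Cauchy–Schwarz gives (3.1). Finally,
$$\|g\|_m^2=\|Df\|_m^2+(k^2+2km)\|f\|_m^2,$$
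and $k^2+2km=\lambda-k\gamma$. This is (3.2). ∎

### Case 1: $\gamma\le0$

Here $2m=n-2-\gamma\ge0$. By Lemma 5(b), Lemma 6 applies to every mode with $k\ge1$ and gives
$$\sqrt{A_fB_f}\ge K_0C_f+k|\gamma|K_0\|f\|_m^2 .$$
Sum over the modes, using Lemma 5(d) for $k=0$. The sum of $\|f\|_m^2$ over the non-radial modes is $\int|u-\bar u|^2|x|^{-\gamma-2}dx$, so we obtain (1.4).

If $\gamma<0$, then (1.4) forces every extremal to be radial. Lemma 5(d) identifies the radial extremals.

### Case 2: $\gamma>0$ and $p\ge0$

Let $k\ge1$. By Lemma 5, $f\in H^2_p\cap H^1_q$. Identity (2.5) with $\sigma=q$, together with (2.1), gives
$$K_\infty C_f\le\|L_qf\|_p\,\|(D+2q)f\|_q=\|L_qf\|_p\sqrt{B_f}.$$
By (2.3),
$$S_N(y)-S_q(y)=\gamma\big[(N+q)(y+p^2)+2\lambda p\big]>0\qquad(y>0).$$
Thus $\sqrt{A_fB_f}>K_\infty C_f$ unless $f=0$.

For $k=0$, Lemma 5(d) gives the larger constant $K_0$. Summing over the modes, $\sqrt{AB}>K_\infty C$ for every nonconstant $u\in X$.

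### Case 3: $\gamma>0$ and $p<0$

Take $f=e^{-2qs}\exp(-e^{-hs})$. It lies in $H^2_\tau$ for all $\tau<2q$ and satisfies $(D+2q)f=he^{-hs}f$. Write $I_\tau=\|f\|_\tau^2$. Pairing the equation with $f$ gives
$$hI_{\tau-h/2}=(2q-\tau)I_\tau .$$
Applying this twice,
$$\|(D+2q)f\|_\tau^2=h^2I_{\tau-h}=(2q-\tau)(2q-\tau+\tfrac h2)I_\tau .$$
Then (2.1) yields
$$\|(D+\tau)f\|_\tau^2=\tfrac h2(2q-\tau)I_\tau .$$
In particular, $B_f=\|(D+2q)f\|_q^2=h^2I_p$ and $hI_p=K_\infty I_m$.

Use $f$ as a coefficient of degree $k$ and let $k\to\infty$. By (2.3) and (2.1),
$$A_f=I_p\Big[\lambda^2+2\lambda\big(Np+\tfrac h2(2q-p)\big)+O(1)\Big],$$
$$C_f=I_m\Big[\lambda+m^2+\tfrac h2(2q-m)\Big].$$
Since $Np-m^2+\frac h2(m-p)=Np-pq=p\gamma$, we obtain
$$\frac{\sqrt{A_fB_f}}{C_f}=K_\infty\Big(1+\frac{p\gamma}{\lambda}+O(\lambda^{-2})\Big).$$
This is less than $K_\infty$ for large $k$. Smooth truncations of $f$ converge in $H^2_p\cap H^1_q$, so $K(a,b)<K_\infty$.

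It remains to prove positivity when $\gamma<n$, that is, when $m>-1$. The coefficients of a function in $C_c^\infty(\mathbb R^n)\cap X$ lie in $H^1_q$ because $q>0$, so Lemma 6 applies. By (2.1),
$$\|g\|_m\ge(K_\infty+k)\|v\|_m,\qquad \|g\|_m\ge(m+k)\|f\|_m .$$
Hence (3.1) gives $\sqrt{A_fB_f}\ge(K_0-\gamma)\|g\|_m^2$, and (3.2) gives $C_f\le\big(1+\frac{k\gamma}{(m+k)^2}\big)\|g\|_m^2$. Together with Lemma 5(d), this shows
$$K(a,b)\ge K_\infty\Big(1+\sup_{k\ge1}\frac{k\gamma}{(m+k)^2}\Big)^{-1}>0 .$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

If $\gamma\le0$, then $q\ge N>0$, and the inequality follows from Theorem 1. Equality for a nonconstant $u$ forces $B_\nabla=B$. So $u$ is radial, and Lemma 5(d) applies.

Now let $\gamma>0$, and put
$$\zeta_\pm=\tfrac12\Big(N+q\pm\sqrt{\gamma^2+4Nh}\Big).$$
Then $\zeta_++\zeta_-=N+q$, $\zeta_+\zeta_-=Np$ and $\zeta_+>N$. Condition (1.6) reads
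$$(1+p)(1+N)=n-1+Np\ \ge\ \gamma\zeta_+ .\tag{4.1}$$
In particular, $p>-1$.

By Lemma 5(d), it suffices to prove $\sqrt{A_fB_{\nabla,f}}>K_0C_f$ for each nonzero coefficient $f$ of degree $k\ge1$. Such an $f$ lies in $H^2_p$ by Lemma 5(c), and in $H^1_q$ because $B_\nabla<\infty$.

**Step 1: a multiplier on a strip.** For $M>0$, define
$$\theta_M(z)=\frac{\Gamma\big(\frac12+\frac{M+z}h\big)}{\Gamma\big(\frac12+\frac{M-z}h\big)},\qquad|\operatorname{Re}z|\le\frac h2 .$$
Both arguments have positive real part, so $\theta_M$ is holomorphic and nonzero near the closed strip. From $\Gamma(w+1)=w\Gamma(w)$ and $\Gamma(\bar w)=\overline{\Gamma(w)}$ we get
$$|\theta_M(i\xi)|=1,\qquad|\theta_M(\pm\tfrac h2+i\xi)|^2=\Big(\frac{\xi^2+M^2}{h^2}\Big)^{\pm1}.$$
Let $\Lambda=\sqrt{q^2+\lambda}$ and $\Theta=\theta_N/\theta_\Lambda$. Since $\Gamma(w+\alpha)/\Gamma(w)\sim w^\alpha$ uniformly in vertical strips, $|\Theta(z)|\to1$ as $|\operatorname{Im}z|\to\infty$. Hence $\Theta$ is bounded on the closed strip.

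We use the Paley–Wiener theorem for a strip [14, Chapter I]. It states that
$$f\mapsto F(z)=(2\pi)^{-1/2}\int f(s)e^{(m-z)s}ds$$
is a bijection from complex-valued $L^2_p\cap L^2_q$ onto the holomorphic functions in $|\operatorname{Re}z|<h/2$ with uniformly bounded $L^2$ norms on vertical lines. Moreover $F(m-\tau+i\xi)=\hat f_\tau(\xi)$ for $p\le\tau\le q$, with boundary values taken in $L^2$.

Thus $\Theta F$ is the transform of some $\phi\in L^2_p\cap L^2_q$. This function is real because $\Theta(\bar z)=\overline{\Theta(z)}$. It satisfies
$$|\hat\phi_p|^2=\frac{\xi^2+N^2}{\xi^2+\Lambda^2}|\hat f_p|^2,\qquad|\hat\phi_m|=|\hat f_m|,\qquad|\hat\phi_q|^2=\frac{\xi^2+\Lambda^2}{\xi^2+N^2}|\hat f_q|^2 .$$
Therefore $\phi\in H^2_p\cap H^1_q$, $C_\phi=C_f$, and $\|(D+q+N)\phi\|_q^2=B_{\nabla,f}$. Applying (2.5) to $\phi$ with $\sigma=N$, and then (2.3), we get
$$K_0^2C_f^2\le B_{\nabla,f}\int S_q(\xi^2)\,\frac{\xi^2+N^2}{\xi^2+q^2+\lambda}\,|\hat f_p|^2d\xi.\tag{4.2}$$

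**Step 2: comparison of symbols.** The integral in (4.2) is strictly less than $A_f$ if
$$\Psi(y):=(y+q^2+\lambda)S_N(y)-(y+N^2)S_q(y)>0\qquad\text{for all }y>0.$$
Put $\ell=\lambda+Np$. From (2.3),
$$(y+q^2)S_N-(y+N^2)S_q=-\lambda\gamma\big[2(N+h)y+2Npq+\lambda(N+q)\big],$$
$$S_N=y^2+\big[(\gamma+h)^2+2\ell\big]y+\ell^2 .$$
Adding $\lambda$ times the second line to the first gives
$$\frac{\Psi(y)}\lambda=y^2+\big[\gamma^2+h^2+2(\ell-\gamma N)\big]y+(\ell-\gamma\zeta_+)(\ell-\gamma\zeta_-).$$
Since $\lambda\ge n-1$, condition (4.1) gives $\ell\ge\gamma\zeta_+>\gamma N$. So the linear coefficient is positive and the constant term is nonnegative. This proves Theorem 2. ∎

**Comparison with (1.3).** Expanding both sides shows that (1.3) is equivalent to
$$n-1+Np\ge N(N-p).\tag{4.3}$$
For $\gamma,N,h>0$ we have $\sqrt{\gamma^2+4Nh}<\gamma+2Nh/\gamma$. Hence
$$\gamma\zeta_+<N(\gamma+h)=N(N-p).$$
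So (4.3) implies (4.1), with room to spare.

## 5. Proof of Theorem 3

Assume (1.3) in the form (4.3). If $p\le-1$, then $N\ge n-1$ and $N^2-2Np>n-1$, contradicting (4.3). So $p>-1$, which means that $|x|^{-a-1}$ is locally square integrable. This proves the remark about $C_c^\infty(\mathbb R^n)$.

**An energy identity.** Define the $\mathbb R^n$-valued function
$$W(s,\omega)=e^{(p+1)s}\,\nabla u(e^s\omega)=e^{ps}\big(\omega\,Du+\nabla_\omega u\big).$$
Since $\eta=h-(t-2)(p+1)$,
$$\int\frac{|\nabla u|^t}{|x|^\gamma}dx=\iint|W|^te^{\eta s}\,ds\,d\omega,\qquad\int\frac{|\nabla u|^{2t-2}}{|x|^{2b}}dx=\iint|W|^{2t-2}e^{2\eta s}\,ds\,d\omega .$$

The hypothesis $|x|^{-a-1}\nabla u\in L^2$ says that $W\in L^2(ds\,d\omega)$. Together with $A<\infty$, it gives $f\in H^2_p$ for each coefficient with $k\ge1$, and $Df\in H^1_p$ for $k=0$. Put
$$E=\iint\big(|DW|^2+N^2|W|^2\big)\,ds\,d\omega .$$
The radial mode contributes exactly $A_f$ to $E$, as in (2.6). A mode with $k\ge1$ contributes
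$$\int(\xi^2+N^2)(\xi^2+p^2+\lambda)|\hat f_p|^2d\xi .$$
Subtracting this from (2.3) and summing gives
$$A=E+\sum_{\text{modes with }k\ge1}\lambda\int\big(\xi^2+\lambda+2Np-N^2\big)|\hat f_p|^2d\xi.\tag{5.1}$$
By (4.3), $\lambda+2Np-N^2\ge0$ for all $k\geq1$. Hence $E\le A$, with equality only if $u$ is radial.

**The inequality.** For almost every $\omega$, the function $\rho=|W(\cdot,\omega)|$ satisfies the hypotheses of Lemma 4, and $|\rho'|\le|DW|$. Apply the lemma with $M=|N|$, integrate in $\omega$, and use Cauchy–Schwarz:
$$\Big(|N|+\frac{|\eta|}t\Big)\iint|W|^te^{\eta s}\le E^{1/2}\Big(\iint|W|^{2t-2}e^{2\eta s}\Big)^{1/2}.$$
Since $E\le A$, this proves (1.7). Equality for a nonconstant $u$ forces $E=A$, so every extremal is radial.

For radial $u$, inequality (1.7) is exactly Lemma 4 for $\rho=e^{ps}Du$. This gives sharpness, and the existence of extremals when $N\eta\ne0$.

**Necessity of (1.3).** Take $t=2$ and $b=a+1$. Then (1.7) is the Hardy–Rellich inequality $A\ge N^2\iint|W|^2$. Test it with $u=e^{-ps}\chi(s/R)Y$, where $0\neq\chi\in C_c^\infty(\mathbb R)$ and $Y$ has degree one. Letting $R\to\infty$ gives
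$$(\lambda+Np)^2\ge N^2(p^2+\lambda),\qquad\lambda=n-1 .$$
This is equivalent to (4.3). ∎

**Failure of (1.8) for $n=t=4$.** Here $p=\eta=0$, and the constant in (1.8) would be $2$. Normalize the measure on $S^3$ to have mass one, and let $Y$ be a harmonic of degree one with $\int Y^2=1$. Let $\chi_R\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,R]$, with fixed transitions to $0$. Take
$$u=-\int_s^\infty\chi_R+\varepsilon\chi_R(s)Y .$$
On $[0,R]$ we have $|x|^2\Delta u=2-3\varepsilon Y$ and $|W|^2=1+\varepsilon^2|\nabla_\omega Y|^2$. As $R\to\infty$, the square of the ratio of the left side of (1.8) to $\int|\nabla u|^4$ tends to
$$\frac{(4+9\varepsilon^2)\,(1+9\varepsilon^2+O(\varepsilon^4))}{(1+6\varepsilon^2+O(\varepsilon^4))^2}=4-3\varepsilon^2+O(\varepsilon^4).$$
This is less than $4$ for small $\varepsilon\neq0$. So (1.8) does not extend to $n=4$, although its case $t=2$ holds in every dimension [2].

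## 6. What is not settled

The value of $K(a,b)$ in case 3 of Theorem 1 is bounded here but not computed. Condition (1.6) is proved to be sufficient, and is not claimed to be necessary. Condition (1.3) is optimal for the whole family (1.7), but an individual pair $(t,b)$ can allow more values of $a$, as Theorem 2 shows for $t=2$.
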